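# Matching Tail Bounds for Join-the-Shortest-Queue with Abandonment in Every Direction and at Every Deviation Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $n$ heterogeneous queues with abandonment rate $\gamma$ under join-the-shortest-queue (JSQ) routing in the heavily overloaded regime. Our subject is the tail $\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>a)$ of the centered-scaled stationary queue length vector. Wang and Maguluri showed that this tail is asymptotically Gaussian for $a=\gamma^{-\delta}$ with $\delta<\min\{1/4-\alpha/2,1/10\}$, where $\alpha$ measures the overload. Beyond that range they gave sub-Weibull upper bounds and left the lower bounds open.

We determine the logarithmic asymptotics of the tail for every direction $\phi$ and every deviation scale. We also prove pre-limit bounds. When $\langle\phi,\mathbf 1\rangle>0$, the Gaussian ratio limit holds exactly up to $a=o(\gamma^{-1/6})$, the exponent is Gaussian up to $a=o(\gamma^{-1/2})$, and the decay beyond that is of Poisson type. The main ingredient is an exponential state space collapse that holds conditionally on the total queue length. It also gives the exact order of all moments of the orthogonal component, and Gaussian decay of the idle probability.

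## 1 Introduction

Service guarantees in systems with impatient jobs are usually stated as bounds on stationary tail probabilities. For an overloaded JSQ system with small abandonment rate $\gamma$, the centered-scaled queue length vector $\tilde{\mathbf q}$ is close in law to $Z\mathbf 1$, with $Z$ standard normal [8]. A limit theorem of this kind gives no relative accuracy for small probabilities.

Wang and Maguluri [14] therefore asked for *efficient concentration*: bounds at positive $\gamma$ that reproduce the correct limiting tail at each deviation scale. They covered all scales for a single server. For JSQ their two-sided bounds stop at $a=\gamma^{-\delta}$ with $\delta<\min\{1/4-\alpha/2,1/10\}$. They list the following open problems [14, Table 1(c) and Section 8]:

- matching lower bounds at larger deviations;
- the true location of the phase transitions;
- a strong form of state space collapse (SSC), with matching lower bounds on moments;
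- Gaussian decay of the idle probability.

This paper answers all four.

**Main Contributions.** Write $b=\lambda/\gamma$ and $s=\langle\phi,\mathbf 1\rangle$.

- For $s>0$ we prove a Cramér-type estimate valid up to $a$ of order $\sqrt b$. In particular, for $0\le a\le b^{1/6}$,
$$\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>sa)=\Phi^c(a)\big[1+O\big((1+a^3)/\sqrt b\big)\big],$$
and the exponent $1/6$ is optimal. The same holds for $s<0$ until the empty state is approached.
- For $\phi\ge0$ we give two-sided bounds at every $a\ge0$. They match up to a constant factor when $a=O(\sqrt b)$.
- We show that the $L^p$ norm of $\|\mathbf q_\perp\|$ has exact order $p/\ln(e+p/b)$, and that the idle probability has a Gaussian exponent.
- We prove that one formula gives the asymptotics of $\ln\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>a_\gamma)$ whenever this probability is positive and tends to zero. There is no restriction on $\phi$ or on the growth of $a_\gamma$.

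**Organization of the Paper.** Section 2 gives the model, and Section 3 compares our results with those of [14]. Section 4 states the theorems and Section 5 explains the method. Sections 6 and 7 discuss related work and remaining questions. The proofs are in the appendices.

## 2 Model and Assumptions

### 2.1 Modeling and Notation

The model is that of [14]. Jobs arrive at rate $\lambda$ and join the shortest of $n$ queues, with ties going to the smallest index. Server $i$ has rate $\mu_i>0$, and every job abandons at rate $\gamma$. With $\mathbf e_*$ the unit vector of the chosen queue, the generator is
$$\mathcal Lf(\mathbf x)=\lambda[f(\mathbf x+\mathbf e_*)-f(\mathbf x)]+\sum_i(\mu_i+\gamma x_i)\mathbf 1_{\{x_i>0\}}[f(\mathbf x-\mathbf e_i)-f(\mathbf x)].$$
The chain is irreducible and positive recurrent. Let $\mathbf q$ have its stationary law $\pi$. Put
$$\mu=\sum_i\mu_i,\quad \rho=\min_i\frac{\mu_i}{\mu},\quad b=\frac\lambda\gamma,\quad k^*=\frac{\lambda-\mu}{\gamma},\quad \beta=\frac{k^*}{\sqrt b},\quad \tilde{\mathbf q}=\frac{n\mathbf q-k^*\mathbf 1}{\sqrt b}.$$
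Thus $\beta$ is the distance from the typical total to zero, in standard deviations. We use the following notation.

1. $S=\sum_iq_i$ is the total, $G=n\max_iq_i-S$ is the imbalance, and $\mathbf q_\perp=\mathbf q-(S/n)\mathbf 1$. The letters $S$ and $G$ also denote the corresponding functions of a state. Note that $\max_iq_i-\min_iq_i\le G$.
2. $D_k=\mu+\gamma k$. The *pooled queue* $Y$ is the stationary single-server queue with birth rate $\lambda$ and death rates $D_k$. We write $w_k=\mathbb P(Y=k)$.
3. For $\phi\ne0$, let $s=\langle\phi,\mathbf 1\rangle$ and $\phi_+=\sum_i\max(\phi_i,0)$. If $s\ne0$, let $L=\|\phi\|_1/|s|$ and $W=n\langle\phi,\mathbf q\rangle/s$. Then $\langle\tilde{\mathbf q},\phi\rangle=s(W-k^*)/\sqrt b$.
4. $h(u)=(1+u)\ln(1+u)-u$, and $\Phi^c$ is the standard normal tail.
5. Unless stated otherwise, the positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $n$ and $\rho$. They may change from line to line.

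### 2.2 Assumptions

Throughout, $\lambda\ge\mu$ and $\gamma\le c_0\lambda$, where $c_0=c_0(n,\rho)$ is a small constant. Theorems 1, 3 and 4 need nothing else, so they include critical load. The limit statements use the overload condition of [14].

**Assumption 1.** For a fixed $\alpha\in[0,1/2)$, we have $\lambda/\mu-1\ge(\gamma/\mu)^\alpha$.

It implies
$$\beta\ge\tfrac12\,b^{1/2-\alpha}.\tag{1}$$

## 3 Summary of Results

In the table, $P=\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>a)$ and $a=\gamma^{-\delta}$. The first five rows assume $s>0$.

| Quantity | Wang and Maguluri [14] | This paper |
|---|---|---|
| Relative error, constant $a$ | $\sqrt\gamma\,(\ln^2(1/\gamma)+a^5)$ | $\sqrt\gamma\,(1+a^3)$ |
| Gaussian ratio limit | $\delta<\min\{\frac14-\frac\alpha2,\frac1{10}\}$ | $\delta<\frac16$, optimal |
| $0<\delta<\frac12$ | only upper bounds past that range | $\ln P\sim-a^2/(2s^2)$ |
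| $\delta=\frac12$ | upper bound only | $\ln P\sim-J_\phi/\gamma$ |
| $\delta>\frac12$ | upper bounds only | $\ln P\sim-\frac{a\sqrt b}{\phi_+}\ln\frac a{\sqrt b}$ |
| $\mathbb P(\langle\phi,\mathbf q\rangle>r)$, $s=0$ | at most $e^{-c\sqrt r}$ | $e^{-\Theta(r\ln(e+r/b))}$ |
| $L^p$ norm of the orthogonal part | $O(p^2)$ | $\Theta(p/\ln(e+p/b))$ |
| Idle probability | at most $e^{-c\beta}$ | $b^{-1/2}e^{-\Theta(\beta^2)}$ |

The transitions are therefore at $\delta=1/6$ and $\delta=1/2$, as for sums of independent variables [10]. There is no sub-Weibull phase.

## 4 Main Result

### 4.1 Constant and Moderate Deviations

**Theorem 1.** Let $s\ne0$.

(a) If $y\ge0$ and $|y-k^*|\le cb/L$, then
$$|\mathbb P(W\le y)-\mathbb P(Y\le y)|+\mathbb P(W=y)\le CL\,w_{\lfloor y\rfloor}.$$

(b) Let $\sigma$ be the sign of $s$. Let $0\le a\le c\sqrt b/L$, with $a\le\beta/2$ if $s<0$. With $z=\sqrt{2b\,h(\sigma a/\sqrt b)}$,
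$$\left|\frac{\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>|s|a)}{\Phi^c(z)}-1\right|\le C\left(\frac{L(1+a)}{\sqrt b}+e^{-\beta^2/4}\right).$$

The error in (a) is of the size of one atom of $Y$. This order cannot be improved, because $W$ takes values in $n\mathbb Z$ when $\phi=\mathbf e_1$. A restriction of the form $a=O(\beta)$ is necessary for $s<0$, since the event is empty when $\phi\le0$ and $a\ge\beta$.

**Corollary 2.** Fix $\phi$ with $s\ne0$, and let $b\to\infty$ under Assumption 1. Let $0\le a=o(\sqrt b)$, with $a\le\beta/2$ if $s<0$. Then
$$\frac{\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>|s|a)}{\Phi^c(a)}=\exp\Big(\frac{\sigma a^3}{6\sqrt b}+O\Big(\frac{a^4}b\Big)\Big)\Big[1+O\Big(\frac{1+a}{\sqrt b}\Big)\Big],$$
where the constants may also depend on $L$ and $\alpha$. In particular, the ratio tends to $1$ if and only if $a=o(b^{1/6})$.

For $n=1$, this removes the logarithm and the condition $\delta<1/2-\alpha$ from the single-server upper-tail estimate of [14].

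### 4.2 Large Deviations

**Theorem 3.** (a) Let $\phi\ge0$, $a\ge0$ and $y=k^*+a\sqrt b$. Then
$$\rho\,\mathbb P(Y>y+n)\le\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>sa)\le\frac2\rho\,\mathbb P(Y>y-n).$$
Consequently,
$$\ln\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>sa)=-b\,h(a/\sqrt b)-\ln(1+a)+O\big(\ln(2+a/\sqrt b)\big).$$

(b) Let $\phi_+>0$ and $a\ge K\sqrt b$. With $K$ and the implicit constant depending also on $\phi$,
$$\ln\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>a)=-\frac{a\sqrt b}{\phi_+}\Big(\ln\frac a{\sqrt b}+O(1)\Big).$$

In (b) the relevant quantity is $\phi_+$, not $s$. Hence, for $s>0$, the pooled queue gives the correct exponent at all scales if and only if $\phi\ge0$.

### 4.3 State Space Collapse

**Theorem 4.** Let $n\ge2$ and $\psi(r)=r\ln(e+r/b)$.

(a) For every unit vector $\phi\perp\mathbf 1$ and every $r\ge0$,
$$ce^{-C\psi(r)}\le\mathbb P(\langle\phi,\mathbf q\rangle>r)\le\mathbb P(\|\mathbf q_\perp\|>r)\le Ce^{-c\psi(r)}.$$

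(b) For all $p\ge1$, we have $(\mathbb E\|\mathbf q_\perp\|^p)^{1/p}\asymp p/\ln(e+p/b)$.

(c) $c\,b^{-1/2}e^{-\beta^2}\le\mathbb P(\min_iq_i=0)\le C\,b^{-1/2}e^{-c\beta^2}$.

### 4.4 Every Direction and Every Scale

Let $\ell(d|r)=d\ln(d/r)-d+r$ and $\mathbf x^*=\frac{\lambda-\mu}n\mathbf 1$. A *path* is an absolutely continuous $\mathbf x:[0,T]\to\mathbb R_+^n$, together with nonnegative integrable functions $A_i,B_i,U_i$, such that almost everywhere
$$\dot x_i=A_i-B_i+U_i,\qquad A_i=0\text{ if }x_i>\min_jx_j,\qquad U_i=0\text{ if }x_i>0.$$
These functions are the rates of arrivals, potential departures and unused service. The *cost* of the path is
$$\int_0^T\Big[\ell\Big(\sum_iA_i\,\Big|\,\lambda\Big)+\sum_i\ell(B_i\,|\,\mu_i+x_i)\Big]dt.$$
For $u>0$, let $J_\phi(u)$ be the infimum of the cost over all $T$ and all paths from $\mathbf x^*$ to $\{\mathbf x:\langle\phi,\mathbf x-\mathbf x^*\rangle>u\}$. It depends on $\lambda$ and the $\mu_i$, but not on $\gamma$.

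**Theorem 5.** Fix $\mu_1,\dots,\mu_n$ and any $\phi\ne0$. Let $\gamma\downarrow0$, with $\lambda=\lambda_\gamma$ bounded and satisfying Assumption 1. Let $a_\gamma>0$ be any thresholds for which $\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>a_\gamma)$ is positive and tends to zero. Then
$$\ln\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>a_\gamma)\sim-\frac1\gamma\,J_\phi\Big(\frac{a_\gamma\sqrt{\lambda\gamma}}n\Big).$$

To describe $J_\phi$ near zero, put $\nu_i=\mu_i+(\lambda-\mu)/n$. The *frozen cost* is obtained by replacing $\mu_i+x_i$ with $\nu_i$. A *free path* is defined like a path, except that it takes values in $\mathbb R^n$ and has $U_i=0$. For $s=0$, let $\kappa(\phi)$ be the infimum of the frozen cost over free paths from $\mathbf 0$ to $\{\langle\phi,\mathbf x\rangle>1\}$.

**Corollary 6.** Fix $\lambda>\mu$.

(a) If $s\ne0$, then $J_\phi(u)=\lambda h(nu/(\lambda s))$ for all sufficiently small $u$. If $\phi\ge0$, this holds for all $u>0$.

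(b) If $s=0$, then $J_\phi(u)/u\to\kappa(\phi)\in(0,\infty)$ as $u\downarrow0$. For example, $\kappa(n\mathbf e_i-\mathbf 1)$ is the positive root $\theta$ of
$$\lambda e^{-\theta}+\nu_ie^{-(n-1)\theta}+(\lambda-\nu_i)e^\theta=2\lambda.$$

(c) If $\phi_+>0$, then $J_\phi(u)=(nu/\phi_+)(\ln u+O(1))$ as $u\to\infty$.

## 5 Our Approach

An unconditional bound on $\mathbf q_\perp$ is not enough for relative errors, because the rare event of imbalance could overlap with the rare event that $S$ is large. We therefore prove SSC on each level set of $S$.

Let $\varepsilon=\rho/(2n)$, and let $k_0$ be the least $k\ge0$ with $\lambda/D_{k+1}\le e^\varepsilon$. Define $\hat w_k=w_k$ for $k\ge k_0$, and $\hat w_k=e^{-\varepsilon(k_0-k)}w_{k_0}$ for $k<k_0$. Then
$$\hat w_k\ge w_k,\qquad \hat w_k/\hat w_{k-1}=\min(e^\varepsilon,\lambda/D_k),\qquad\sum_k\hat w_k\le C.\tag{2}$$
Put $R_k=\mathbb P(S=k)/w_k$.

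**Proposition 7 (Conditional SSC).**

(a) For all $k,g\ge0$, we have $\mathbb P(S=k,\,G\ge g)\le Ce^{-\rho g/4}\hat w_k$.

(b) For all $k$, we have $R_k\le1+C/\sqrt b\le2$. For $k\ge k_0$, we have $R_k\ge1-Ce^{-ck}$.

The proof slices the state space by the length of one queue. A queue that is longer than the average receives no arrivals, so the balance equations give a recursion that runs in one direction. Idle servers only help in this recursion.

Theorems 1 and 4 follow by summing over levels. Theorem 3(a) uses an exact identity linking the longest and the shortest queue. Theorem 5 combines these pre-limit estimates with a finite-horizon large deviation principle (LDP), applied both at the fluid scale and at smaller scales.

## 6 Literature Review

**Queues with abandonment.** Gaussian limits were obtained by Ward and Glynn [15] for one server, and by Jhunjhunwala, Zubeldia and Maguluri [8] for JSQ in discrete time. The model, the scaling and the questions studied here are due to Wang and Maguluri [14]. Optimizing the parameter in their Laplace transform inequality would also give a Gaussian upper bound on the idle probability, without the prefactor in Theorem 4(c).

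**Pre-limit tail bounds.** Braverman, Dai and Fang [3] proved Cramér-type bounds for the Erlang-C model. Jhunjhunwala, Hurtado-Lange and Maguluri [7] bounded the tail of the total for JSQ without abandonment. They introduced a smooth exponential substitute for the $\ell_\infty$ distance, and our test functions are variants of that idea.

**Large deviations for JSQ.** Alanyali and Hajek [1] treated least-load routing with two infinite-server stations, and Yao and Knessl [16] gave formal asymptotics for two such queues. Foley and McDonald [6] and Ridder and Shwartz [12] studied overflow without abandonment.

Puhalskii and Vladimirov [11] proved a sample-path LDP without abandonment, by showing that uniqueness for the fluid model suffices. Lemma 10 below adapts their method, and our cost is the state-dependent analogue of their action functional. Related sample-path results appear in [2] for one queue with reneging and in [4] for many-server JSQ. These works do not give stationary estimates for the present model that are uniform over deviation scales.

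## 7 Future Directions

1. When $a\asymp\sqrt b$ and $\phi$ has a negative entry, $J_\phi$ is in general given only by its variational formula outside the range of Corollary 6(a). A closed form would locate the point where the pooled exponent stops being correct.
2. Theorem 5 is logarithmic. We do not identify prefactors outside the ranges of Theorems 1 and 3(a).
3. Our constants can be traced through the proofs, but unlike [14] we do not write them out. Their growth in $n$ would matter for many-server systems.

## Appendix A. Proof for Proposition 7: Conditional State Space Collapse

### A.1 The pooled queue

Detailed balance, $\lambda w_{k-1}=D_kw_k$, gives $w_k=\omega(k+\mu/\gamma)/\mathcal Z$, where $\omega(t)=e^{-b}b^t/\Gamma(t+1)$. Let $\Gamma_t$ be a gamma variable with shape $t$ and unit scale. Integration by parts gives $\sum_{k\ge0}\omega(t+k)=\mathbb P(\Gamma_t\le b)$. Together with Chernoff's bound, this yields
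$$\mathbb P(Y\ge k)=\frac{\mathbb P(\Gamma_{k+\mu/\gamma}\le b)}{\mathcal Z},\qquad 1-\mathcal Z=\mathbb P(\Gamma_{\mu/\gamma}>b)\le e^{-bh(-\beta/\sqrt b)}.\tag{3}$$
We will use $u^2/2\le h(u)\le u^2$ on $[-1,0]$, and $h(u)\ge u^2/3$ on $[0,1]$.

**Lemma 8.** (a) $w_k\asymp(1+k+\mu/\gamma)^{-1/2}e^{-bh((k-k^*)/b)}$. In particular, $\max_kw_k\le C/\sqrt b$, and $w_k\le Cb^{-1/2}e^{-(k-k^*)^2/(4b)}$ for $k\le k^*+b$.

(b) $\mathbb P(|Y-k^*|>t)\le Ce^{-ct^2/b}$ for $0\le t\le b$.

(c) Let $k\ge\max(0,k^*-n)$ and $v=(k-k^*)^+/b+b^{-1/2}$. Then $\mathbb P(Y\ge k)\asymp w_k(1+1/v)$.

*Proof.* Stirling's formula gives $\omega(t)\asymp(1+t)^{-1/2}e^{-bh(t/b-1)}$ for $t\ge0$. Summing over $t\in[b,b+\sqrt b]$ shows that $\mathcal Z\ge c$, and (a) follows. For (b), sum (a) and use $w_{k+1}\le w_k/2$ for $k\ge k^*+b$.

For (c), write $w_{k+l}/w_k=\prod_{i=1}^l(1+(k-k^*+i)/b)^{-1}$. The factors with $i\le1/v$ are at least $1/(1+v)$, which gives the lower bound. If $k-k^*>\sqrt b$, all factors are at most $1/(1+v/2)$. Otherwise $v\asymp b^{-1/2}$, the partial products are bounded, and the factors with $i\ge\sqrt b+n$ are at most $1/(1+v)$. This gives the upper bound. ∎

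### A.2 Three consequences of stationarity

Let $I=\sum_i\mu_i\mathbf 1_{\{q_i=0\}}$.

**Lemma 9.** (a) $D_kw_k(R_k-R_{k-1})=\mathbb E[I;S=k]$ for $k\ge1$. Hence $R_k$ is nondecreasing. Moreover, $Y\le_{\rm st}S\le_{\rm st}\mathrm{Poisson}(b)$.

(b) For each integer $j\ge0$, we have $\rho D_{n(j+1)}\,\mathbb P(\max_iq_i>j)\le\lambda\,\mathbb P(\min_iq_i\ge j)$.

(c) If $\mathbf x\to\mathbf x'$ is a transition of rate $Q$, then $\pi(\mathbf x')\ge\pi(\mathbf x)\,Q/(\lambda+D_{S(\mathbf x')})$.

*Proof.* Equating the flows between levels $k-1$ and $k$ gives
$$\lambda\mathbb P(S=k-1)=D_k\mathbb P(S=k)-\mathbb E[I;S=k].$$
This is the identity in (a). Since $0\le I\le\mu$, the left side lies between $\gamma k\,\mathbb P(S=k)$ and $D_k\mathbb P(S=k)$. Both comparisons therefore hold in the likelihood ratio order.

For (b), apply $\mathbb E\mathcal Lf=0$ to $f(\mathbf x)=\sum_i(x_i-j)^+$. An arrival increases $f$ exactly when $\min_ix_i\ge j$, so
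$$\sum_i\mathbb E[\mu_i+\gamma q_i;\,q_i>j]=\lambda\mathbb P(\min_iq_i\ge j).$$
Since $\rho\le1/n$, we have $\mu_i+\gamma m\ge\rho D_{nm}$ for all $m\ge0$. This gives (b).

For (c), keep one term in the balance equation at $\mathbf x'$. ∎

### A.3 Proof of Proposition 7

If $n=1$, then $G=0$ and $R_k=1$. Assume $n\ge2$, and let $\bar R=\sup_kR_k\ge1$.

**Step 1: $\bar R$ is finite.** Lemma 9(a) gives
$$R_k-R_{k-1}\le\mathbb P(\min_iq_i=0,\,S=k)/w_k.\tag{4}$$
On the event in (4), $\max_iq_i\ge k/(n-1)$. Hold all parameters fixed. By Lemma 9(b) and Poisson domination, the numerator is at most $\exp(-\frac n{n-1}k\ln k+O(k))$. The denominator is $\exp(-k\ln k+O(k))$. So the increments are summable.

**Step 2: a recursion.** Let $\eta=\rho/2$, so that $\varepsilon=\eta/n\le\eta/2$. Fix $i$. For $m\ge1$, put
$$d_m=\mu_i+\gamma m,\qquad v_m=\mathbb E[e^{\eta(nm-S)};\,q_i=m].$$
Apply $\mathbb E\mathcal Lf=0$ to $f(\mathbf x)=e^{\eta(nm-S(\mathbf x))}\mathbf 1_{\{x_i=m\}}$. In a state with $x_i=m$:

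- an arrival multiplies $f$ by $e^{-\eta}$ or by $0$;
- a departure from queue $i$ sends $f$ to $0$;
- the other departures multiply $f$ by $e^\eta$, and their total rate is at most $D_{nm}-d_m+\gamma(S-nm)^+$.

The set $\{x_i=m\}$ is entered either by a departure from $x_i=m+1$, or by an arrival, which requires $S\ge n(m-1)$. Therefore
$$\Theta_mv_m\le e^{-(n-1)\eta}d_{m+1}v_{m+1}+\gamma(e^\eta-1)\mathbb E[(S-nm)^+e^{\eta(nm-S)}]+\lambda\mathbb E[e^{\eta(nm-S)};S\ge n(m-1)],$$
where
$$\Theta_m=e^\eta d_m+(e^\eta-1)(e^{-\eta}\lambda-D_{nm}).$$
By (2), $\mathbb P(S=n(m-1)+j)\le\bar Re^{\eta j/2}\hat w_{n(m-1)}$ for $j\ge0$. So the last two terms are at most $C_1\lambda\bar R\,\hat w_{n(m-1)}$, with $C_1=C_1(n,\rho)$. Setting $z_m=v_m/\hat w_{n(m-1)}$, we obtain
$$\Theta_mz_m\le Q_mz_{m+1}+C_1\lambda\bar R,\qquad Q_m=e^{-(n-1)\eta}d_{m+1}\frac{\hat w_{nm}}{\hat w_{n(m-1)}}.\tag{5}$$

**Step 3: the recursion contracts.** Write $D=D_{nm}$ and $\chi=\min(1,\lambda/D)$. By (2), $\hat w_{nm}/\hat w_{n(m-1)}\le e^\eta\chi$. Hence $Q_m\le\chi d_m+\gamma$. Since $d_m\ge\rho D$,
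$$\Theta_m-\chi d_m\ge(1-\chi)\rho D+(e^\eta-1)\big[(1-\eta)\lambda-(1-\rho)D\big].$$
Here $(1-\chi)D=(D-\lambda)^+$, and the bracket is at least $(\rho-\eta)\lambda-(D-\lambda)^+$. Since $e^\eta-1\le\rho$, the right side is at least $(e^\eta-1)(\rho-\eta)\lambda\ge\rho^2\lambda/4$. Taking $c_0\le\rho^2/8$, we get
$$\Theta_m\ge Q_m+\rho^2\lambda/8.$$

Let $M=8C_1\bar R/\rho^2$. Then (5) gives $z_m-M\le(Q_m/\Theta_m)(z_{m+1}-M)$. Also $\Theta_j\ge d_j(1-(e^\eta-1)/\rho)\ge d_j/3$ and $d_{j+1}\le2d_j$. Iterating up to $l>m$,
$$z_m-M\le z_l\prod_{j=m}^{l-1}\frac{Q_j}{\Theta_j}\le\frac{6^l\,v_l}{\hat w_{n(m-1)}}.$$
The right side tends to zero as $l\to\infty$, because $v_l\le e^{\eta nl}\mathbb P(S\ge l)$ decays faster than any exponential. Thus $z_m\le M$.

**Step 4: conclusion.** If $S=k$ and $G=g$, then some queue has length $m=(k+g)/n$. For $g\ge n$ this gives
$$\mathbb P(S=k,G=g)\le nMe^{-\eta g}\hat w_{k+g-n}\le C\bar Re^{-\eta g/2}\hat w_k.$$
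For $g<n$, use $\mathbb P(S=k)\le\bar R\hat w_k$. Summing over $g$ proves (a) with an extra factor $\bar R$.

If $\min_iq_i=0$ and $S=k$, then $G\ge k/n$. Hence
$$\mathbb P(\min_iq_i=0,\,S=k)\le C\bar Re^{-ck}\hat w_k.\tag{6}$$
By (4), $R_k\ge\bar R(1-Ce^{-ck})$ for $k\ge k_0$. Moreover, $\mathbb P(Y<k_0)\le Cw_{k_0}$. Lemma 8(a) now gives
$$1=\sum_kR_kw_k\ge\bar R\Big(\mathbb P(Y\ge k_0)-C\sum_ke^{-ck}w_k\Big)\ge\bar R\,(1-C/\sqrt b).$$
For small $c_0$ this proves (b), and with it (a). ∎

## Appendix B. Proofs of the Pre-limit Bounds

### B.1 Proof for Theorem 1 and Corollary 2

**Part (a).** We have $W-S=s^{-1}\sum_i\phi_i(nq_i-S)$, so $|W-S|\le nLG$. Let $j=\lfloor y\rfloor$ and $\theta=\rho/(8nL)\le\varepsilon$. If the constant in the hypothesis is small, then $\lambda/D_{j+1}\le e^\theta$ and $D_j/\lambda\le e^\theta$. Hence $j\ge k_0$, and (2) gives $\hat w_k\le e^{\theta|k-j|}w_j$ for all $k$. By Proposition 7(a),
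$$\mathbb P(|S-y|\le nLG)\le C\sum_ke^{-2\theta|k-y|}\hat w_k\le CLw_j.$$
Outside this event, $W$ and $S$ lie strictly on the same side of $y$.

It remains to bound
$$0\le\mathbb P(Y\le j)-\mathbb P(S\le j)=\sum_{k>j}(R_k-1)w_k=\sum_{k\le j}(1-R_k)w_k.$$
If $j+1\ge k^*$, the first sum is at most $Cb^{-1/2}\mathbb P(Y\ge j)\le Cw_j$, by Proposition 7(b) and Lemma 8(c). If $j+1<k^*$, then $w_k$ increases on $[0,j]$. The second sum is then at most $\mathbb P(Y<k_0)+C\sum_{k\le j}e^{-ck}w_k\le Cw_j$.

**Part (b).** We use Temme's uniform expansion [13], in the following form. Put $z(t)=\operatorname{sign}(t-b)\sqrt{2bh(t/b-1)}$. For large $b$, uniformly in $b/2\le t\le2b$,
$$\mathbb P(\Gamma_t\le b)=\Phi^c(z(t))+O\big(b^{-1/2}e^{-z(t)^2/2}\big).$$
On this range $z'(t)=O(b^{-1/2})$ and $z(t)z'(t)=O(1)$. So changing $t$ by at most $1$ changes the right side by an amount of the same order as the error term.

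Take $y=k^*+\sigma a\sqrt b$, and put $\mathcal E=b^{-1/2}e^{-z^2/2}$. Then $w_{\lfloor y\rfloor}=O(\mathcal E)$. Part (a) and (3) give
$$\mathbb P(W>y)=\frac{\Phi^c(z)}{\mathcal Z}+O(L\mathcal E)\quad(\sigma=1),\qquad\mathbb P(W<y)=\frac{\Phi^c(z)-(1-\mathcal Z)}{\mathcal Z}+O(L\mathcal E)\quad(\sigma=-1).$$
Now $1/\mathcal Z=1+O(e^{-\beta^2/2})$. Since $z\asymp a$, we also have $\Phi^c(z)\ge ce^{-z^2/2}/(1+a)$.

When $\sigma=-1$, the function $h(-u)-u^2/2$ is increasing on $[0,1]$ and $a\le\beta/2$. So (3) gives $1-\mathcal Z\le e^{-z^2/2}e^{-3\beta^2/8}$. Dividing by $\Phi^c(z)$ proves (b). ∎

**Corollary 2.** By (1), $e^{-\beta^2/4}=O(b^{-1/2})$. Taylor expansion gives
$$z^2/2=a^2/2-\sigma a^3/(6\sqrt b)+O(a^4/b),\qquad z-a=O(a^2/\sqrt b).$$
The logarithmic derivative of $e^{x^2/2}\Phi^c(x)$ is $O(1/(1+x))$ for $x\ge0$. Hence $\Phi^c(z)/\Phi^c(a)=e^{(a^2-z^2)/2}(1+O(a/\sqrt b))$. ∎

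### B.2 Proof for Theorem 3

**Part (a).** Here $n\min_iq_i\le W\le n\max_iq_i$. Let $j=\lfloor y/n\rfloor$, so that $D_{n(j+1)}\ge\lambda$. Lemma 9 and Proposition 7(b) give
$$\mathbb P(W>y)\le\mathbb P(\max_iq_i>j)\le\rho^{-1}\mathbb P(S\ge nj)\le2\rho^{-1}\mathbb P(Y>y-n),$$
$$\mathbb P(W>y)\ge\mathbb P(\min_iq_i\ge j+1)\ge\rho\,\mathbb P(\max_iq_i>j+1)\ge\rho\,\mathbb P(Y>y+n).$$
Put $u=a/\sqrt b$. By Lemma 8(a) and (c), each of the two tails of $Y$ has order $(1+u)^{1/2}(1+a)^{-1}e^{-bh(u')}$, for some $u'$ with $|u'-u|\le(n+1)/b$. Since $h'(u)=\ln(1+u)$, the logarithmic estimate follows.

**Part (b).** The event is $\{\langle\phi,\mathbf q\rangle>\phi_+v\}$, where $nv=(a\sqrt b+sk^*)/\phi_+=a\sqrt b/\phi_++O(b)$. For large $K$ we have $v\ge b$. It suffices to show that the logarithm of the probability is $-nv\ln(v/b)+O(v)$.

The event implies $\max_iq_i>v$. By Lemma 9, its probability is at most
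$$\rho^{-1}\mathbb P(S\ge n\lfloor v\rfloor)\le\rho^{-1}\big(eb/(n\lfloor v\rfloor)\big)^{n\lfloor v\rfloor}.$$

For the lower bound, let $j=\lfloor v\rfloor+1$. Starting from $\mathbf 0$, a run of $nj$ arrivals leads to $j\mathbf 1$. Then empty every queue with $\phi_i<0$. The final state belongs to the event. Along this route, $\lambda+D_S\le(n+2)\gamma j$. Since $\pi(\mathbf 0)\ge e^{-b}$, Lemma 9(c) shows that the final state has probability at least
$$e^{-b}\Big(\frac b{(n+2)j}\Big)^{nj}\Big(\frac{j!}{((n+2)j)^j}\Big)^n=e^{-nv\ln(v/b)-O(v)}.\qquad∎$$

### B.3 Proof for Theorem 4

**Part (a).** Summing Proposition 7(a) over $k$ gives $\mathbb P(G\ge g)\le Ce^{-\rho g/4}$. Since $\|\mathbf q_\perp\|\le\sqrt n\,G$, the upper bound follows for $r\le e^2b$. For larger $r$, use $\|\mathbf q_\perp\|\le S$ and $\mathbb P(S\ge r)\le(eb/r)^r$.

For the lower bound, choose $K=K(n,\rho)$ so that $\mathcal A=\{G\le K,\ |S-k^*|\le b/2\}$ has probability at least $1/2$. This is possible by Lemma 8(b) and Proposition 7. Let $l=\lfloor2r\rfloor+1$.

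From a state in $\mathcal A$ with maximum $m$, use at most $K+nl$ arrivals to reach $(m+l)\mathbf 1$. Then remove $l$ jobs from each queue with $\phi_i<0$. The final state satisfies $\langle\phi,\mathbf x\rangle=l\phi_+\ge l/2>r$.

Every transition used has rate at least $\rho\lambda/2$, and $\lambda+D_S\le C\lambda(1+l/b)$ along the route. At most $(K+1)^n$ states of $\mathcal A$ lead to the same final state. Lemma 9(c) therefore gives
$$\mathbb P(\langle\phi,\mathbf q\rangle>r)\ge c\,[C(1+l/b)]^{-(K+2nl)}\ge ce^{-C\psi(r)}.$$

**Part (b).** Let $r_p=p/\ln(e+p/b)$. Then $cp\le\psi(r_p)\le p$. The lower bound follows from (a) at $r=r_p$. For the upper bound, integrate $\mathbb P(\|\mathbf q_\perp\|>tr_p)\le Ce^{-cpt}$, which holds for $t\ge1$.

**Part (c).** By (6) and the definition of $\hat w$,
$$\mathbb P(\min_iq_i=0)\le C\sum_ke^{-ck}w_k.$$
Split the sum at $k^*/2$ and use Lemma 8(a). Since $k^*\ge\beta^2$, this gives the upper bound.

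For the lower bound, equate mean arrival and departure rates in each of the two systems:
$$\mathbb EI=\gamma\mathbb ES-(\lambda-\mu)\ge\gamma\mathbb EY-(\lambda-\mu)=\mu w_0.$$
Thus $\mathbb P(\min_iq_i=0)\ge w_0\ge cb^{-1/2}e^{-\beta^2}$. ∎

## Appendix C. Proof for Theorem 5 and Corollary 6

In this appendix, constants may also depend on $\phi$, the $\mu_i$ and $\sup_\gamma\lambda_\gamma$. We normalize $\|\phi\|_\infty\le1$ and write
$$u=a\sqrt{\lambda\gamma}/n,\qquad y=u/\gamma+sk^*/n,\qquad P=\mathbb P(\langle\tilde{\mathbf q},\phi\rangle>a)=\mathbb P(\langle\phi,\mathbf q\rangle>y).$$
In C.1–C.3 we work along a sequence with $\gamma\to0$ and $\lambda\to\lambda_\infty\ge\mu$, and we assume $P>0$. In those subsections, $\mathbf x^*$, $\nu_i$ and all costs are computed with $\lambda_\infty$. We repeatedly use the elementary inequality
$$\theta d\le\ell(d|r)+r(e^\theta-1),\tag{7}$$
which is an equality when $d=re^\theta$.

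### C.1 A finite-horizon large deviation principle

**Lemma 10.** Fix $T$, and start the chain from deterministic states with $\gamma\mathbf q(0)\to\mathbf x^*$. In each case below, $\mathbf X$ satisfies an LDP on $[0,T]$ in the uniform topology, with speed $N$. The rate of a trajectory is the least cost of the stated kind of path with that trajectory.

(a) $N=1/\gamma$ and $\mathbf X(t)=\mathbf q(Nt)/N$. Use paths from $\mathbf x^*$ and the original cost.

(b) $N\to\infty$, $\gamma N\to0$, $G(\mathbf q(0))$ is bounded, and $\min_iq_i(0)/N\to z\in[0,\infty]$.

- If $z<\infty$, take $\mathbf X(t)=\mathbf q(Nt)/N$, paths from $z\mathbf 1$, and the frozen cost.
- If $z=\infty$, take $\mathbf X(t)=(\mathbf q(Nt)-\mathbf q(0))/N$, free paths from $\mathbf 0$, and the frozen cost.

*Proof.* **Inputs.** Drive the time-scaled chain by independent Poisson random measures $\mathcal P_0,\dots,\mathcal P_n$ on $[0,T]\times[0,\infty)$, each with intensity $N\,dt\,dv$. An atom $(t,v)$ of $\mathcal P_0$ is an arrival if $v\le\lambda$. An atom of $\mathcal P_i$ is a potential departure from queue $i$ if $v\le\mu_i+\gamma q_i$. It is unused if $q_i=0$.

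On each strip $[0,T]\times[j,j+1]$, the measure $\mathcal P_i/N$ satisfies an LDP with speed $N$ in the weak topology. The good rate function is $\iint\ell(g|1)$ for measures with density $g$, and is infinite otherwise. This is the Poisson form of Sanov's theorem [9].

By independence and the Dawson–Gärtner theorem [5, Theorem 4.6.1], the whole input satisfies an LDP in the product topology over all strips and all $i$. Its good rate function is $\mathcal I(\xi)=\sum_{i=0}^n\iint\ell(g_i|1)$.

**Convergence of trajectories.** Let $\xi_N$ be scaled point configurations with distinct atom times, converging to $\xi$ with $\mathcal I(\xi)<\infty$. We claim that the resulting trajectories converge uniformly to a limit $\Psi(\xi)$ that depends only on $\xi$.

There are $O(N)$ arrivals, so the thresholds $\mu_i+\gamma q_i$ are bounded and only finitely many strips matter. On those strips, the cumulative time marginals converge uniformly to absolutely continuous functions. Their increments dominate those of the scaled arrival, potential departure and unused service counts. Along a subsequence, these counts therefore converge uniformly to absolutely continuous functions, with densities $A_i,B_i,U_i$, and $\mathbf X\to\mathbf x$.

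Near a time at which $x_i>\min_jx_j$, queue $i$ receives no arrivals for large $N$. Near a time at which $x_i>0$, it has no unused service. When $z=\infty$, no service is unused at all. So the limit is a path of the stated kind.

The thresholds converge uniformly to $f_i(t)=\mu_i+x_i(t)$ in case (a), and to $f_i=\nu_i$ in case (b). Since $\xi$ has a density,
$$\sum_iA_i(t)=\int_0^{\lambda_\infty}g_0(t,v)\,dv,\qquad B_i(t)=\int_0^{f_i(t)}g_i(t,v)\,dv.\tag{8}$$

Two paths satisfying (8) with the same initial point obey
$$\tfrac12\tfrac d{dt}\|\mathbf x-\mathbf x'\|^2=\langle\mathbf x-\mathbf x',\mathbf A-\mathbf A'\rangle-\langle\mathbf x-\mathbf x',\mathbf B-\mathbf B'\rangle+\langle\mathbf x-\mathbf x',\mathbf U-\mathbf U'\rangle\le0.$$
Indeed, each of the three contributions is nonpositive:

- $\langle\mathbf x,\mathbf A\rangle\le\langle\mathbf x,\mathbf A'\rangle$, because the total arrival rates agree and $\mathbf A$ is supported on the minimum of $\mathbf x$, and symmetrically for $\mathbf x'$;
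- $B_i$ is nondecreasing in $x_i$;
- $\langle\mathbf x,\mathbf U\rangle=0\le\langle\mathbf x,\mathbf U'\rangle$, and symmetrically for $\mathbf x'$.

The limit is thus unique, which proves the claim.

**Contraction.** Suppose $\mathcal I(\xi)<\infty$ and $\Psi(\xi)$ lies in an open set. By the claim, the configurations in some neighborhood of $\xi$ are mapped into that set for all large $N$. This gives the LDP lower bound.

For a closed set, let $\mathcal F_k$ be the closure of the set of configurations mapped into it at some $N\ge k$. By the claim, $\Psi$ maps every finite-rate point of $\bigcap_k\mathcal F_k$ into the closed set. Since $\mathcal I$ is good, $\inf_{\mathcal F_k}\mathcal I$ increases to $\inf_{\bigcap_k\mathcal F_k}\mathcal I$. This gives the upper bound. The rate is therefore $\inf\{\mathcal I(\xi):\Psi(\xi)=\mathbf x\}$.

By Jensen's inequality, the path in (8) costs at most $\mathcal I(\xi)$. Conversely, given a path, choose each $g_i(t,\cdot)$ constant below its threshold so that (8) holds, and equal to $1$ above it. Then $\mathcal I(\xi)$ equals the cost of the path. ∎

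### C.2 Deviations at the fluid scale

**Proposition 11.** Suppose $u\to u_\infty\in(0,\infty)$, and let $\bar u=\lim\gamma y$. Then $\gamma\ln P$ has a finite negative limit. It equals $-J_\phi(u_\infty)$ if $\bar u\ne0$, and the left limit $-J_\phi(u_\infty-)$ if $\bar u=0$.

*Proof.* The event forces $|S-k^*|\ge c/\gamma$ or $G\ge c/\gamma$. So $P\le Ce^{-c/\gamma}$, by Lemma 8(b) and Proposition 7. The stated limits are finite, because a path can move along the diagonal and then drain the queues with $\phi_i<0$.

**A coupling.** Run a stationary copy $\mathbf q(t)$, and a copy $\mathbf q'(t)$ started at $\lfloor k^*/n\rfloor\mathbf 1$, with the same Poisson measures. Let $\Delta(t)=\|\mathbf q(t)-\mathbf q'(t)\|_1$.

Suppose an arrival joins queue $i$ in the first copy and queue $j\ne i$ in the second. It could increase $\Delta$ only if $q_i\ge q_i'\ge q_j'\ge q_j\ge q_i$. All four lengths would then be equal, contradicting the common tie-breaking rule. Departures never increase $\Delta$, and they decrease it at rate at least $\gamma\Delta$. So $\Delta$ is dominated by a pure death process.

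Since $\Delta(0)\le S+b$, we get $\mathbb Ee^{T\Delta(T/\gamma)}\le\mathbb E2^{\Delta(0)}\le e^{2b}$. Hence, for every $\epsilon>0$,
$$\mathbb P(\gamma\Delta(T/\gamma)>\epsilon)\le e^{(2\lambda-\epsilon T)/\gamma}.\tag{9}$$

**Lower bound.** Take any finite-cost path from $\mathbf x^*$ that ends with $\langle\phi,\mathbf x\rangle>\bar u$. Waiting at $\mathbf x^*$ is free, so its horizon can be made as long as we wish. Lemma 10(a) and (9) give $\liminf\gamma\ln P\ge-J_\phi(u_\infty)$.

**Upper bound when $\bar u\ne0$.** Fix $K$, and let $T=(K+3\lambda_\infty)/\epsilon$. By (9),
$$P\le\mathbb P(\langle\phi,\gamma\mathbf q'(T/\gamma)\rangle\ge\bar u-2\epsilon)+e^{-K/\gamma}.$$
Consider a path on $[0,T]$ of cost at most $K$, ending with $\langle\phi,\mathbf x\rangle\ge\bar u-2\epsilon$. Multiply $\mathbf x,\mathbf A,\mathbf B,\mathbf U$ by $\vartheta=1+4\epsilon/\bar u$. For small $\epsilon$, the result is a path ending with $\langle\phi,\mathbf x\rangle>\bar u$. Its cost is
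$$\vartheta\int_0^T\Big[\ell\Big(\sum_iA_i\,\Big|\,\lambda_\infty/\vartheta\Big)+\sum_i\ell(B_i\,|\,\mu_i/\vartheta+x_i)\Big]dt.$$
For $|t|\le\sqrt\epsilon\le1$, inequality (7) with $\theta=-t/\sqrt\epsilon$ gives
$$\ell(d|re^t)\le(1+\sqrt\epsilon)\,\ell(d|r)+2rt^2/\sqrt\epsilon.$$
Each reference rate $r$ above has been multiplied by a factor $e^t$ with $t=O(\epsilon)$ and $rt^2=O(\epsilon^2)$. The cost therefore grows by $O(K\sqrt\epsilon+T\epsilon^{3/2})$, which is $O(\sqrt\epsilon)$ for fixed $K$.

Joining $\mathbf x^*$ to $\vartheta\mathbf x^*$ along the diagonal costs $O(\epsilon)$. By Lemma 10(a),
$$\limsup\gamma\ln P\le-\min\{K,\ J_\phi(u_\infty)-O(\sqrt\epsilon)\}.$$
Let $\epsilon\to0$ and then $K\to\infty$.

**The case $\bar u=0$.** Here $s<0$. For small $\epsilon$, the previous case gives
$$\mathbb P(\langle\phi,\mathbf q\rangle>-\epsilon/\gamma)=e^{-(J_\phi(u_\infty-\epsilon)+o(1))/\gamma}.$$
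This proves the upper bound.

The displayed probability is at least $\pi(\mathbf 0)\ge e^{-b}$. So we may discard the states with $S>C/\gamma$, with $C$ independent of $\epsilon$. Only polynomially many states remain, and one of them has the displayed exponential order.

Let $j=\lceil\epsilon/\gamma\rceil$ and $M=\lceil(n+2)/\min_{\phi_i<0}|\phi_i|\rceil$. From that state, add arrivals until every queue has length at least $j$. Then remove $\min(x_i,Mj)$ jobs from each queue with $\phi_i<0$.

If some queue loses $Mj$ jobs, the final value of $\langle\phi,\mathbf x\rangle$ is at least $j$. Otherwise all those queues are empty, and the value is at least $\phi_+j$. In either case it exceeds $y$, because $y=o(j)$, and $y<0$ if $\phi_+=0$. By Lemma 9(c), these $O(j)$ moves lose a factor of at most $e^{C\epsilon/\gamma}$. Let $\epsilon\to0$. ∎

### C.3 Deviations below the fluid scale that require imbalance

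Suppose $\lambda_\infty=\mu$ and $s\le0<\phi_+$. Let $\kappa_\partial$ be the infimum of the frozen cost over all $z\ge0$ and all paths in $\mathbb R_+^n$ from $z\mathbf 1$ to $\{\langle\phi,\mathbf x\rangle>1\}$.

Both $\kappa=\kappa(\phi)$ and $\kappa_\partial$ are finite, since the targets can be reached by departures alone. The map $\mathbf x(t)\mapsto r\mathbf x(t/r)$ multiplies the frozen cost by $r$. So the infimum of the cost to reach level $\bar y\ge0$ is $\kappa\bar y$, respectively $\kappa_\partial\bar y$, whether or not the inequality is strict. For $s=0$, shifting a free path upward shows that $\kappa_\partial\le\kappa$.

Proposition 7 provides constants $k_1$ and $K$ such that
$$\mathbb P(S=k,\,G\le K)\ge w_k/4\qquad\text{for all }k\ge\max(k_0,k_1).\tag{10}$$
If $\lambda_\infty=\mu$, then eventually $k_0=0$.

**Proposition 12.** Let Assumption 1 hold, and let $u\to0$. Suppose that either $s=0$ and $y\to\infty$, or $s<0$ and $y\ge0$. Then $\gamma\ln P\sim-F$, where
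$$F=\begin{cases}\kappa u,&s=0,\ \lambda_\infty>\mu,\\[2pt]\min\{\kappa u,\ (\lambda-\mu)^2/(2\lambda)+\kappa_\partial u\},&s=0,\ \lambda_\infty=\mu,\\[2pt](\lambda-\mu)^2/(2\lambda)+\kappa_\partial\gamma y,&s<0.\end{cases}$$

*Proof.* If $s<0$, then $u\ge|s|(\lambda-\mu)/n$, so $\lambda_\infty=\mu$. Put $N=y$ if $s=0$, and $N=\beta^2+y$ if $s<0$. Then $N\to\infty$ and $\gamma N\to0$.

Pass to a subsequence on which $y/N\to\bar y$ and $\beta^2/(2N)\to\bar\beta\in[0,\infty]$. If $\lambda_\infty>\mu$, then $\bar\beta=\infty$. We show that $N^{-1}\ln P\to-\Lambda$, where
$$\Lambda=\min\{\kappa,\bar\beta+\kappa_\partial\}\quad(s=0),\qquad\Lambda=\bar\beta+\kappa_\partial\bar y\quad(s<0).$$
When $\bar\beta=\infty$, the first expression means $\kappa$.

This suffices. Indeed, $F/(\gamma N)\to\Lambda$. Also $\Lambda>0$, because $P\le Ce^{-cy}$ by Theorem 4(a), and $\bar y+2\bar\beta=1$ when $s<0$.

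Let $\zeta=(\gamma N)^{1/4}$, and define
$$\mathcal O=\{|D_S-\lambda|>\zeta\},\qquad\mathcal G=\{G\le K\}\setminus\mathcal O.$$
Lemma 8(b) and Proposition 7(b) give $N^{-1}\ln\pi(\mathcal O)\to-\infty$. Initial states in $\mathcal G$ satisfy the hypotheses of Lemma 10(b), after passing to a subsequence on which $z$ exists.

**Lower bound.** Suppose $\bar\beta<\infty$. Fix $z\ge0$ and let $k=\lfloor nzN\rfloor+k_1$. Then $w_k\ge w_0(\lambda/D_k)^k=w_0e^{-o(N)}$. By Lemma 8(a) and (1), $w_0=e^{-N(\bar\beta+o(1))}$.

Start the stationary chain in the set in (10), and apply Lemma 10(b) to a nearly optimal path from $z\mathbf 1$. Optimizing over $z$ gives
$$\liminf N^{-1}\ln P\ge-(\bar\beta+\kappa_\partial\bar y).$$

Now suppose $s=0$ and $\bar\beta>0$. Then $k^*/N\to\infty$. The set $\mathcal G\cap\{S\ge k^*/2\}$ has probability at least $1/2$ for large $K$. Lemma 10(b) with $z=\infty$ gives $\liminf N^{-1}\ln P\ge-\kappa$. If $s=0$ and $\bar\beta=0$, the previous bound suffices, since $\kappa_\partial\le\kappa$.

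**Upper bound.** Let $V(\mathbf x)=\sum_ie^{\theta(nx_i-S(\mathbf x))}$, with $\theta>0$ small. Proposition 7 gives $\mathbb EV\le C$.

If $nx_i>S$, then queue $i$ receives no arrivals and has departure rate at least $\rho D_S$. Outside $\mathcal O$, the drift of the $i$th term, divided by that term, is then at most
$$\lambda\big[e^{-\theta}+(1-\rho)e^\theta+\rho e^{-(n-1)\theta}-2\big]+o(1)=\lambda\big[-n\rho\theta+O(\theta^2)\big]+o(1)\le-c.$$
The other terms are at most $1$ and have bounded drift. After enlarging $K$, we obtain $\mathcal LV\le-cV$ outside $\mathcal G\cup\mathcal O$. Since $V\ge1$, the supermartingale inequality shows that the stationary chain avoids $\mathcal G\cup\mathcal O$ throughout $[0,NT]$ with probability at most $Ce^{-cNT}$. Fix $T$ with $cT>\Lambda+1$.

Let $\mathcal N=\{S\le HN\}$, where $H$ will be chosen below. In stationarity, entrances to a set and exits from it occur at equal rates. So the chain visits $\mathcal O$ during $[0,NT]$ with probability at most $(1+3\lambda NT)\pi(\mathcal O)$. It visits $\mathcal N$ with probability at most $(1+\lambda NT)\pi(\mathcal N)$. Moreover,
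$$\pi(\mathcal N)\le(HN+1)\,w_0\,(\lambda/\mu)^{HN},\qquad w_0\le Ce^{-\beta^2/2}.$$
Hence $\limsup N^{-1}\ln\pi(\mathcal N)\le-\bar\beta$, including when $\bar\beta=\infty$.

Put $\Pi(\mathbf x)=\mathbb P_{\mathbf x}(\sup_{t\le NT}\langle\phi,\mathbf q(t)\rangle>y)$. The strong Markov property at the first visit to $\mathcal G$ gives, for large $N$,
$$P\le Ce^{-(\Lambda+1)N}+(1+\lambda NT)\,\pi(\mathcal N)\max_{\mathcal G\cap\mathcal N}\Pi+\max_{\mathcal G\setminus\mathcal N}\Pi.$$
Apply Lemma 10(b) along maximizing initial states. The second term is at most $e^{-N(\bar\beta+\kappa_\partial\bar y-o(1))}$, and it is negligible if $\bar\beta=\infty$.

In the third term, $z\ge H/n$. By (7) with $\theta=1$, a path on $[0,T]$ of frozen cost at most $\Lambda+1$ has total arrivals and potential departures bounded independently of $z$. For large $H$, such a path never reaches the boundary. There are two cases.

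- If $s=0$, it is a translate of a free path. So it costs at least $\kappa$ if it reaches the target.
- If $s<0$, it cannot reach the target at all, because the initial value $\langle\phi,\mathbf q(0)\rangle/N$ is at most $sH/n+o(1)$.

The third term is therefore at most $e^{-N(\Lambda-o(1))}$. ∎

### C.4 Proof of Theorem 5

From now on, $J_\phi^\lambda$ denotes the function $J_\phi$ computed with arrival rate $\lambda$.

**A diagonal argument.** Consider pairs $(\lambda_k,u_k)$ such that, for each fixed $k$, $\gamma\ln P\to-J^{\lambda_k}_\phi(u_k)$ as $\gamma\to0$. Suppose that $F_k>0$ and $\gamma_k\ln P\sim-F_k$ along every sequence $\gamma_k$ that decreases sufficiently fast. Then
$$J_\phi^{\lambda_k}(u_k)\sim F_k.\tag{11}$$
To see this, choose $\gamma_k$ so small that also $|\gamma_k\ln P+J_\phi^{\lambda_k}(u_k)|\le F_k/k$.

The fixed-parameter limit holds for every $(\lambda,u)$ with $P>0$. If $\gamma y\ne0$, this is Proposition 11. If $\gamma y=0$, then $\phi_+>0$. Taking $u_k\downarrow u$ in Proposition 11 and (11) gives $J_\phi(u_k)\to J_\phi(u-)$. By monotonicity $J_\phi(u)=J_\phi(u-)$, as needed.

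**The regimes.** Since $P\to0$, Theorem 1(b) implies $a\to\infty$ when $s\ne0$. Theorem 4(a) implies $y\to\infty$ when $s=0$. Pass to a subsequence on which $\lambda$ converges and one of the following cases holds. In each case we show $\gamma\ln P\sim-F$, where $F$ depends only on $(\lambda,u)$ and their limits.

1. **$u\to u_\infty\in(0,\infty)$.** Proposition 11 applies, and $F$ is constant.

2. **$u\to\infty$.** Then $\phi_+>0$, because $P>0$. Theorem 3(b) gives $F=(nu/\phi_+)\ln u$.

3. **$u\to0$, and either $s=0$, or $s<0$ and $y\ge0$.** Proposition 12 applies.

4. **$u\to0$, and either $s>0$, or $s<0$ and $a\le|s|\beta/2$.** Theorem 1(b) gives $\ln P\sim-a^2/(2s^2)$. So $F=n^2u^2/(2\lambda s^2)$.

5. **$u\to0$, $s<0$ and $|s|\beta/2<a<|s|\beta$.** We show that $F$ is the same as in case 4.

   Here $\lambda\to\mu$, and $P=\mathbb P(W<y')$ with $y'=k^*-a\sqrt b/|s|\in(0,k^*/2)$. By Lemma 8(a) and (1), $\ln w_k\sim-a^2/(2s^2)$ whenever $k=y'+O(1)$, and $\ln b=o(a^2)$.

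   Theorem 1(a) gives $P\le(y'+CL)w_{\lfloor y'\rfloor}$. For the lower bound, let $k=\lfloor y'-nLK\rfloor-1$. If $k\ge k_1$, then (10) and $|W-S|\le nLG$ give $P\ge w_k/4$. Otherwise $y'$ is bounded. Then (10) and Lemma 9(c) give $P\ge\pi(\mathbf 0)\ge cw_{k_1}$.

Assumption 1, the condition $P>0$, the divergence of $a$ or $y$, and the defining conditions of each case all persist when $\gamma$ is decreased with $(\lambda,u)$ held fixed. So (11) applies and gives $F\sim J^\lambda_\phi(u)$. Every subsequence thus has a further subsequence on which $\gamma\ln P\sim-J_\phi^\lambda(u)$. This proves the theorem. ∎

### C.5 Proof of Corollary 6

For parts (a) and (c), fix $u$, multiply the logarithmic estimates of Theorems 1(b) and 3 by $\gamma$, and let $\gamma\to0$. The limit in (b) follows from Proposition 12 and (11).

It remains to compute $\kappa(\phi)$ for $\phi=n\mathbf e_i-\mathbf 1$. Let
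$$H(\theta)=\lambda e^{-\theta}+\nu_ie^{-(n-1)\theta}+(\lambda-\nu_i)e^\theta-2\lambda.$$
This function is convex and tends to infinity, with $H(0)=0$ and $H'(0)=-n\nu_i<0$. So it has a unique positive root $\theta$, and $H'(\theta)>0$.

While $\langle\phi,\mathbf x\rangle>0$, queue $i$ receives no arrivals. During that time, (7) shows that the frozen cost accrues at rate at least $\theta\frac d{dt}\langle\phi,\mathbf x\rangle-H(\theta)=\theta\frac d{dt}\langle\phi,\mathbf x\rangle$. Hence $\kappa(\phi)\ge\theta$.

Conversely, use the constant rates
$$\sum_jA_j=\lambda e^{-\theta},\qquad B_i=\nu_ie^{-(n-1)\theta},\qquad B_j=\nu_je^\theta\quad(j\ne i).$$
The proof of Lemma 10 supplies a free path with these rates. Along it, $\frac d{dt}\langle\phi,\mathbf x\rangle\ge H'(\theta)>0$. Thus $A_i=0$ for $t>0$, and equality holds in (7). Therefore $\kappa(\phi)=\theta$. ∎
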